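\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\def\Q{\mathbb{Q}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\Ss{{\mathcal S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The reciprocal sum of divisors of individual and consecutive Mersenne numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the reciprocal sum of the primes dividing $2^n-1$. We prove an asymptotic formula for $f(n)$, uniform in all $n$, whose main term is read off from the prime factorization of $n$. We then determine, to within $O_k(1)$, how large $k$ consecutive values of $f$ can all be, closing the gap left by Erd\H{o}s, Kiss, and Pomerance in 1991. We also show that the longest run of consecutive $n\le x$ with $2^n-1$ abundant has length asymptotic to a constant times the iterated logarithm $\log^*x$. Finally, the reciprocal sum of the primitive divisors of $2^n-1$ exceeds $n^{-\epsilon}$ infinitely often, so a question of Erd\H{o}s has a negative answer for every exponent. The proofs use the recently established zero-free half-plane for Hecke $L$-functions and, for the last result, the Poisson--Dirichlet law for shifted primes.
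\end{abstract}

\maketitle

\section{Introduction}
Put $f(n)=\sum_{p\mid 2^n-1}1/p$ and $F(n)=\sum_{d\mid 2^n-1}1/d$. These functions are large together, since $\log F(n)=f(n)+O(1)$. Erd\H{o}s \cite{erdos71} proved that $F(n)\ll\log\log n$ for $n\ge3$. Engberg and Pollack \cite{EP21} found $\max_{n\le x}f(n)$ to within $o(1)$, assuming the Generalized Riemann Hypothesis (GRH) and a weak Elliott--Halberstam conjecture. They also proved that $f$ and $F$ have continuous distribution functions. Those results describe the extreme $n$ and the typical $n$, but they do not say how large $f(n)$ is for a given $n$. We answer that question here, and we apply the answer to the local distribution of $f$, whose study was begun by Erd\H{o}s, Kiss, and Pomerance \cite{EKP91}.

Throughout, $p$, $q$, and $w$ denote primes, $v_w$ is the $w$-adic valuation, and $\log_k$ is the $k$-fold iterated logarithm. For odd $d$, the order of $2$ modulo $d$ is written $\ell(d)$.

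An odd prime $p$ divides $2^n-1$ exactly when it passes, for every $w$, the test $v_w(\ell(p))\le v_w(n)$. The density of primes passing a single test is known from work of Hasse \cite{hasse65,hasse66} and Wiertelak \cite{wiertelak84}. With $v=v_w(n)$, it is
\[
\delta_w(n)=1-\frac{w^{1-v}}{w^2-1}\quad (w>2),\qquad
\delta_2(n)=\begin{cases}7/24&\text{if }v=0,\\ 7/12&\text{if }v=1,\\ 1-2^{-v}/3&\text{if }v\ge2.\end{cases}
\]
If the tests with $w\le p$ behaved independently, then $f(n)$ would be close to
\[
M(n):=\sum_p\frac{\Delta_n(p)}{p},\qquad\text{where}\quad \Delta_n(y):=\prod_{w\le y}\delta_w(n).
\]
The series converges, because $\Delta_n(y)\ll_n1/\log y$. Our first theorem says that this prediction holds with no exceptional set.

\begin{thm}\label{thm:point}
For every positive integer $n$,
\[ f(n)=M(n)+O\big((\log(M(n)+3))^3\big). \]
Moreover, $F(n)\ll\sigma(n)/n$. The implied constants are absolute.
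\end{thm}

The second assertion is a pointwise form of Erd\H{o}s's theorem, since $\sigma(n)/n\ll\log\log n$. As an example of the first, let $n$ be the product of the primes up to $z$, where $z\to\infty$. Then $F(n)=(\log\log n)^{c+o(1)}$, with $c=\frac{7}{12}\prod_{w>2}(1-\frac1{w^2-1})=0.464\dots$.

The main subject of \cite{EKP91} is how large several consecutive values of $f$ can be at once. It is shown there that, for each $k\ge2$ and infinitely many $n$,
\[ \min\{f(n),f(n+1),\dots,f(n+k-1)\}\ge\log_{k+2}n-c_1\log_{k+3}n. \]
Under GRH, it is also shown that this minimum is at most $3\log_{k+2}n+c_2k$ for all large $n$. Here $c_1$ and $c_2$ are constants. We determine both the main term and the secondary term.

\begin{thm}\label{thm:consec}
Fix $k\ge2$. For all large $x$,
\[ \max_{n\le x}\ \min_{0\le i<k}f(n+i)=\log_{k+2}x-\log_{k+3}x+O_k(1). \]
\end{thm}

One can instead fix the size of the values and ask how long a run can be. Erd\H{o}s \cite{erdos35} showed that the longest run of abundant numbers up to $x$ has length of order $\log_3x$, and Pollack \cite{pollack11} obtained an asymptotic formula. Runs of abundant Mersenne numbers are far shorter. Let $\log^*x$ be the number of times the logarithm must be applied to $x$ to reach a number not exceeding $1$.

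\begin{thm}\label{thm:runs}
Let $h$ be either $f$ or $\log F$, and fix $T>0$. Let $D(T)$ be the asymptotic density of the $n$ with $h(n)\le T$. Let $R(x)$ be the length of the longest run of consecutive positive integers $n\le x$ with $h(n)>T$. Then $D(T)>0$, and
\[ R(x)\sim\frac{\log^*x}{D(T)}\qquad(x\to\infty). \]
\end{thm}

\noindent The case $h=\log F$, $T=\log2$ concerns the $n$ for which $2^n-1$ is abundant.

Our last theorem is about $E(m)=\sum_{\ell(d)=m}1/d$, the reciprocal sum of the primitive divisors of $2^m-1$. On average $E(m)$ has size $1/m$ (see \cite[Theorem 1.3]{EP21}). Erd\H{o}s \cite{erdos71} asked whether $E(m)<m^{-c}$ for all large $m$, and he expected this for every $c<1$. Pomerance \cite{pomerance86} showed that it fails when $c$ is close to $1$. In fact it fails for every $c>0$.

\begin{thm}\label{thm:E}
For each $\epsilon>0$, there are infinitely many $m$ with $E(m)>m^{-\epsilon}$.
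\end{thm}

We use two results from 2026, which are available as preprints. All four theorems need a zero-free half-plane for the zeta functions of Kummer fields. This is supplied by \cite{OAartin}, in stronger form by Liu \cite{liu26}, and in the form of GRH itself by \cite{OAerh}. Any one of these suffices, and the half-plane enters only through Proposition \ref{prop:cheb}. Theorem \ref{thm:E} also needs the Poisson--Dirichlet law for $p-1$ \cite{OApd}, stated as Proposition \ref{prop:PD}.

The use of Kummer fields to control $\ell(p)$ is due to Hooley \cite{hooley67}, and it was brought to bear on $f(n)$ in \cite{EKP91}. For Theorem \ref{thm:point}, the difficulty is that the tests with $w$ a sizable power of $p$ are beyond the reach of the Chebotarev theorem, even under GRH. We show that, whatever $n$ is, they have little total effect.

\section{A sieve for multiplicative orders}
For $b\mid a$, let $K_{a,b}=\Q(e^{2\pi i/a},2^{1/b})$. An odd prime $p$ splits completely in $K_{a,b}$ if and only if $a\mid p-1$ and $2$ is a $b$th power modulo $p$. By Kummer theory,
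\begin{equation}\label{eq:degree}
[K_{a,b}:\Q]=\begin{cases}\phi(a)b/2&\text{if $8\mid a$ and $2\mid b$},\\ \phi(a)b&\text{otherwise}.\end{cases}
\end{equation}
For $X\ge2$, set $\lambda(X)=\int_X^{2X}\frac{\mathrm{d}y}{y\log y}$, so that $\lambda(X)\asymp1/\log X$.

\begin{prop}\label{prop:cheb}
There is an absolute constant $\kappa\in(0,\frac14]$ such that, whenever $X\ge2$, $b\mid a$, and $a\le2X$,
\[ \sum_{\substack{X<p\le2X\\ p\text{ splits completely in }K_{a,b}}}\frac1p=\frac{\lambda(X)}{[K_{a,b}:\Q]}+O(X^{-\kappa}). \]
\end{prop}

\begin{proof}
This is a standard deduction. Theorem 1.2 of \cite{OAartin} states that no finite-order Hecke $L$-function of a cyclotomic field containing the twelfth roots of unity vanishes for $\operatorname{Re}s>\theta:=1-10^{-6}$. Put $K=K_{a,b}$ and $K'=K_{12a,b}$. Since $K'$ is abelian over $\Q(e^{2\pi i/12a})$, the function $\zeta_{K'}$ is a product of such $L$-functions. By the Aramata--Brauer theorem, $\zeta_{K'}/\zeta_K$ is entire. Hence $\zeta_K$ has no zeros with $\operatorname{Re}s>\theta$. (By \cite{liu26} one may take $\theta=7/8$, and by \cite{OAerh} one may take $\theta=1/2$.)

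Let $N=[K:\Q]$. Then $\log|\operatorname{disc}K|\ll N\log2a$ by \cite[Proposition 6]{serre81}. The explicit formula and the count of zeros in \cite[Theorem 7.1 and Lemma 5.4]{LO77} give
\[ \psi_K(x)=x+O(NX^{\theta}(\log X)^2)\qquad(X\le x\le2X). \]
Each completely split prime $p\le x$ contributes $N\log p$ to $\psi_K(x)$, and all other terms contribute $O(NX^{1/2}(\log X)^2)$. Partial summation gives the proposition with $\kappa=(1-\theta)/2$.
\end{proof}

We have $\delta_w(n)=1-1/w+O(1/w^2)$ if $w\nmid n$, and $\delta_w(n)=1+O(1/w^2)$ if $w\mid n$. Also, $\delta_w(n)\ge7/24$ always. Thus, uniformly in $n$ and $y\ge2$,
\begin{equation}\label{eq:Delta}
\Delta_n(y)\asymp\prod_{\substack{w\le y\\ w\nmid n}}\Big(1-\frac1w\Big)\asymp\frac1{\log y}\exp\bigg(\sum_{\substack{w\le y\\ w\mid n}}\frac1w\bigg).
\end{equation}

Let $\B_w$ be the set of odd primes $p$ with $v_w(\ell(p))>v_w(n)$, that is, the primes failing the test at $w$. For the lower bound we need a slightly harsher test. Given $3\le H\le\infty$, call $w$ \textsf{bad} if $w>H$ and $w\nmid n$. Let $\B_w^H$ be the set of primes $p\equiv1\pmod w$ when $w$ is bad, and let $\B_w^H=\B_w$ otherwise. In either case $\B_w\subset\B_w^H$.

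\begin{lem}\label{lem:sieve}
Let $X\ge2$, $s\ge4/\kappa$, and $3\le H\le\infty$. The primes $p\in(X,2X]$ that lie in no $\B_w^H$ with $w\le X^{1/s}$ have reciprocal sum
\[ \lambda(X)\,\Delta_n(X^{1/s})\big(1+O(H^{-1}+e^{-\kappa s/4})\big)+O(X^{-\kappa/4}). \]
The implied constants are absolute.
\end{lem}

\begin{proof}
Write $[a,b]$ for the indicator function of the odd primes splitting completely in $K_{a,b}$. If $w$ is bad, then $\B_w^H$ has indicator $[w,1]$. Suppose that $w$ is not bad, and put $v=v_w(n)$. A prime $p$ with $w^j\parallel p-1$ lies in $\B_w$ exactly when $j>v$ and $2$ is not a $w^{j-v}$th power modulo $p$. So $\B_w$ has indicator
\begin{equation}\label{eq:indicator}
\sum_{j>v}\big([w^j,1]-[w^{j+1},1]-[w^j,w^{j-v}]+[w^{j+1},w^{j-v}]\big).
\end{equation}
Let $g(w)$ be the number obtained by replacing each $[a,b]$ with $1/[K_{a,b}:\Q]$. Then $g(w)=1/(w-1)$ for bad $w$. For the other $w$, summing geometric series with the help of \eqref{eq:degree} gives $g(w)=1-\delta_w(n)$. For instance, when $w$ is odd the sum is $\sum_{j>v}w^{-j}(1-w^{v-j})=w^{1-v}/(w^2-1)$. Extend $g$ multiplicatively to squarefree integers.

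If $\gcd(a,a')=1$, then $[a,b][a',b']=[aa',bb']$, and by \eqref{eq:degree} the degrees multiply as well. Let $d\le X$ be squarefree. Multiplying out, we express the indicator of $\bigcap_{w\mid d}\B_w^H$ as a sum of terms $\pm[a,b]$. Each $a$ has radical $d$, and there are at most $4^{\omega(d)}\ll_\epsilon X^\epsilon$ terms for each $a$. The corresponding sum of the numbers $\pm1/[K_{a,b}:\Q]$ is $g(d)$.

The terms with $a>2X$ vanish at all $p\le2X$. With $a$ running over the integers of radical $d$, we have
\[ \sum_{a\le2X}1\le(2X)^\epsilon\prod_{w\mid d}\frac1{w^\epsilon-1}\ll_\epsilon X^\epsilon,\qquad
\sum_{a>2X}\frac1{\phi(a)}\le X^{-1/2}\frac{d}{\phi(d)}\prod_{w\mid d}\frac1{w^{1/2}-1}\ll X^{-1/2}. \]
Hence, by Proposition \ref{prop:cheb}, the primes of $(X,2X]$ in $\bigcap_{w\mid d}\B_w^H$ have reciprocal sum
\[ g(d)\lambda(X)+O(X^{-\kappa/2}). \]

Since $g(2)\le17/24$ and $g(w)\le1/(w-1)$ for odd $w$, this sieve problem has dimension at most $1$, uniformly in $n$ and $H$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK04}, with level $X^{\kappa/4}$, shows that the sum in the statement is
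\[ \lambda(X)\big(1+O(e^{-\kappa s/4})\big)\prod_{w\le X^{1/s}}(1-g(w))+O(X^{-\kappa/4}). \]
For bad $w$ we have $1-g(w)=\delta_w(n)(1+O(1/w^2))$. So the product is $\Delta_n(X^{1/s})(1+O(1/H))$.
\end{proof}

We record the resulting upper bounds on a doubly logarithmic scale. For $t\ge0$, put $Y(t)=\exp(e^t)$ and
\[ f_n(t)=\sum_{\substack{p\le Y(t)\\ p\mid2^n-1}}\frac1p,\qquad A_n(t)=\sum_{\substack{w\le Y(t)\\ w\mid n}}\frac1w. \]
Thus $f_n$ is a nondecreasing, right-continuous step function with $f_n(0)=0$, whose jumps are at most $1/3$.

\begin{lem}\label{lem:upper}
Uniformly for all $n$ and all $0\le t\le t'$,
\begin{enumerate}
\item[(i)] $f_n(t)\le A_n(t)+O(1)$,
\item[(ii)] $f_n(t')-f_n(t)\ll(t'+1)\exp(A_n(t)-t)$,
\item[(iii)] $f(n)-f_n(t)\ll e^{-t}\sigma(n)/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:sieve} with $s=4/\kappa$ and $H=\infty$. By \eqref{eq:Delta}, we have $\Delta_n(X^{1/s})\ll\Delta_n(X)$ and $\Delta_n(X)\gg1/\log X$. Hence
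\begin{equation}\label{eq:block}
\sum_{\substack{X<p\le2X\\ p\mid2^n-1}}\frac1p\ll\frac{\Delta_n(X)}{\log X}\qquad(X\ge2).
\end{equation}
Sum this over $X=2^jY(t)<Y(t')$, using $\Delta_n(X)\le\Delta_n(Y(t))\ll\exp(A_n(t)-t)$. This gives (ii). Summing over all $X=2^jY(t)$, and using $\Delta_n(X)\ll\sigma(n)/(n\log X)$, gives (iii).

For (i), write $A=A_n(t)$. The primes $p\le Y(A)$ contribute at most $A+O(1)$, by Mertens' theorem. If $X=2^jY(A)<Y(t)$, then $\Delta_n(X)\ll e^A/\log X$. So by \eqref{eq:block}, the remaining primes contribute $\ll e^A\sum_X(\log X)^{-2}\ll1$.
\end{proof}

\section{The size of $f(n)$ for every $n$: Proof of Theorem \ref{thm:point}}
Letting $t\to\infty$ in Lemma \ref{lem:upper}(i), we find that $F(n)\ll e^{f(n)}\ll\exp(\sum_{w\mid n}1/w)\ll\sigma(n)/n$. It remains to prove the asymptotic formula. We need one more lemma.

\begin{lem}\label{lem:tele}
For all $n$ and all $0<\beta\le\frac12$, we have $\sum_{w\nmid n}\Delta_n(w^\beta)/w\ll\log(1/\beta)$.
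\end{lem}

\begin{proof}
Put $S(y)=\sum_{w\le y,\,w\nmid n}1/w$, so that $\Delta_n(y)\ll e^{-S(y)}$. Mertens' theorem gives $S(w^\beta)\ge S(w)-L$, where $L=\log(1/\beta)+O(1)$. For each integer $j\ge0$, the primes $w\nmid n$ with $j\le S(w)<j+1$ have reciprocal sum at most $3/2$. So the sum in question is $\ll\sum_{j\ge0}\min\{1,e^{L-j}\}\ll\log(1/\beta)$.
\end{proof}

\begin{proof}[Proof of the asymptotic formula in Theorem \ref{thm:point}]
Write $M=M(n)$ and $\Delta=\Delta_n$, and set
\[ H=M+3,\qquad s=\frac4\kappa\log H,\qquad r=2s,\qquad \eta=\frac1{rH}. \]
The function $\Delta$ is nonincreasing, with values in $[0,1]$, and it equals $1$ below $2$. So Mertens' theorem and partial summation give
\begin{equation}\label{eq:integral}
\int_2^\infty\frac{\Delta(y)}{y\log y}\,\mathrm{d}y=M+O(1).
\end{equation}
With $X$ running over $2,4,8,\dots$, it follows that
\[ \sum_X\lambda(X)\Delta(X^{1/s})=\int_2^\infty\frac{\Delta(y^{1/s})}{y\log y}\,\mathrm{d}y+O(1)=M+\log s+O(1). \]
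Note that $e^{-\kappa s/4}=1/H$. Summing Lemma \ref{lem:sieve} over $X$, with $\infty$ in place of $H$, we get
\[ f(n)\le M+O(\log s). \]

For the lower bound, apply Lemma \ref{lem:sieve} with our finite value of $H$. Let $\Ss$ be the set of primes that survive the sieve in their own interval $(X,2X]$. Then $\sum_{p\in\Ss}1/p=M+O(\log s)$. It is enough to show that the $p\in\Ss$ not dividing $2^n-1$ have reciprocal sum $O((\log H)^3)$.

The primes $p\le\exp(r^2)$ contribute $O(\log r)$. So let $p\in\Ss$ exceed $\exp(r^2)$, and suppose that $p\nmid2^n-1$. If $p\in(X,2X]$, then $X^{1/s}\ge p^{1/r}>e^r\ge H$. Therefore $p-1$ has no bad prime factor up to $p^{1/r}$, while $p\in\B_w$ for some $w>p^{1/r}$. If $w\mid n$, then $w^2\mid p-1$. Such primes $p$ contribute at most
\[ \sum_{w>e^r}\ \sum_{k\le w^r}\frac1{kw^2}\ll r\sum_{w>e^r}\frac{\log w}{w^2}\ll1. \]
Otherwise $w$ is bad, and
\begin{equation}\label{eq:shape}
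p=kw+1,\qquad 2\le k<w^r,\qquad k\text{ has no bad prime factor up to }p^{1/r}.
\end{equation}
We count these primes without using any information about powers of $2$. By \eqref{eq:Delta},
\[ U(y):=\prod_{\substack{q\le y\\ q\text{ bad}}}\Big(1-\frac1q\Big)\ll\Delta(y)\log H\qquad(y\ge1). \]

First suppose that $k\le w^\eta$. Then $k\le p^{1/r}$, so $k$ has no bad prime factor at all. By Brun's sieve \cite[Theorem 2.2]{HR74}, the number of $w\le z$ with $kw+1$ prime is $O(\frac k{\phi(k)}\frac z{(\log z)^2})$, uniformly in $k$. Hence
\[ \sum_{\substack{w\ge k^{1/\eta}\\ kw+1\text{ prime}}}\frac1{kw}\ll\frac\eta{\phi(k)\log k}. \]
For $y\ge\sqrt2$, the integers $k\in(y,y^2]$ with no bad prime factor satisfy
\[ \sum_k\frac1{\phi(k)\log k}\le\frac1{\log y}\prod_{\substack{q\le y^2\\ q\text{ not bad}}}\Big(1+\frac q{(q-1)^2}\Big)\ll U(y^2)\ll\Delta(y)\log H. \]
Sum over $y=2^{2^j}$ with $j\ge-1$, and use \eqref{eq:integral}. The total contribution of this case is $O(\eta(M+1)\log H)=O(1)$.

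Now suppose that $w^\eta<k<w^r$. Fix the bad prime $w$, and consider $k\in(K,2K]$, where $K$ is a power of $2$ with $w^\eta<2K\le2w^r$. In \eqref{eq:shape} we have $p>2K$. So $kw+1$ has no prime factor up to $K$, and $k$ has no bad prime factor up to $(2K)^{1/r}$. By Brun's sieve again, the number of such $k$ is
\[ \ll\frac K{\log2K}\,U\big((2K)^{1/r}\big)\ll\frac K{\log2K}\,\Delta(w^{\eta/r})\log H. \]
Each corresponding $p$ exceeds $Kw$, and the sum of $1/\log2K$ over our range of $K$ is $O(\log(r/\eta))$. By Lemma \ref{lem:tele}, this case contributes
\[ \ll\log H\cdot\log(r/\eta)\sum_{w\nmid n}\frac{\Delta(w^{\eta/r})}w\ll\log H\cdot(\log(r/\eta))^2\ll(\log H)^3. \]
This completes the proof.
\end{proof}

\section{Consecutive values: Proof of Theorem \ref{thm:consec}}
\subsection{Preliminaries}
The first lemma is our means of making $f(m)$ large. The second shows that neighboring integers compete for the primes needed to do so.

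\begin{lem}\label{lem:boost}
There is an absolute constant $C_0\ge1$ with the following property. Let $T\ge1$, $t\ge0$, and $t'=C_0Te^t$. If $m$ is divisible by every prime in $(Y(t),Y(t')]$, then $f(m)\ge T$.
\end{lem}

\begin{proof}
By \eqref{eq:Delta}, $\Delta_m(p)\gg e^{-t}$ for $Y(t)<p\le Y(t')$. So $M(m)\gg e^{-t}(t'-t-O(1))\gg C_0T$, provided that $C_0$ is large. Theorem \ref{thm:point} gives $f(m)\ge\frac12M(m)-O(1)$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:compete}
Suppose that $0<|m-m'|\le k$ and $0\le t\le t'$. Then, with absolute implied constants,
\begin{align}
f_{m'}(t')-f_{m'}(t)&\ll(t'+1)\,e^{-f_m(t)}\log3k,\label{eq:alpha}\\
\min\{f_m(t')-f_m(t),\ f_{m'}(t')-f_{m'}(t)\}&\ll(t'+1)\,e^{-t/2}\log3k.\label{eq:beta}
\end{align}
\end{lem}

\begin{proof}
A prime dividing both $m$ and $m'$ is at most $k$. Hence
\[ A_m(t)+A_{m'}(t)\le t+\log\log3k+O(1). \]
Now \eqref{eq:alpha} follows from Lemma \ref{lem:upper}(ii) for $m'$ and Lemma \ref{lem:upper}(i) for $m$. To get \eqref{eq:beta}, apply Lemma \ref{lem:upper}(ii) to whichever of $m$ and $m'$ has the smaller value of $A$ at $t$.
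\end{proof}

In the rest of this section, implied constants may depend on $k$.

\subsection{Proof of the lower bound in Theorem \ref{thm:consec}}
Let $T=\log_{k+2}x-\log_{k+3}x-\log2C_0$. Put $t_1=T$, and $t_j=C_0Te^{t_{j-1}}$ for $2\le j\le k$. By the Chinese remainder theorem, we can choose a positive integer $n$ such that
\begin{itemize}
\item $n$ is divisible by every positive integer up to $Y(t_1)$, and
\item for $2\le j\le k$, the number $n+j-1$ is divisible by every prime in $(Y(t_{j-1}),Y(t_j)]$.
\end{itemize}
By the prime number theorem, we can take $n\le\exp(2Y(t_k))$. Every odd prime up to $Y(T)$ divides $2^n-1$, so $f(n)\ge T-O(1)$. Lemma \ref{lem:boost} gives $f(n+j-1)\ge T$ for $2\le j\le k$.

It remains to check that $n\le x$. Our choice of $T$ gives $t_2\le\frac12\log_{k+1}x$. If $j\ge3$ and $t_{j-1}\le\frac12\log_{k+4-j}x$, then for large $x$,
\[ t_j\le C_0T(\log_{k+3-j}x)^{1/2}\le\tfrac12\log_{k+3-j}x. \]
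Thus $t_k\le\frac12\log_3x$, and so $2Y(t_k)\le\log x$. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm:consec}}
We begin with two neighbors.

\begin{lem}\label{lem:two}
Suppose that $0<|m-m'|\le k$, and that $U$ is large in terms of $k$. If $f_m(t)\ge U$ and $f_{m'}(t)\ge U$, then $t\gg Ue^U$.
\end{lem}

\begin{proof}
Let $\tau$ be the first point at which both functions are at least $U/2$. We may label them so that $f_{m'}(\tau)\le U/2+1$. If $f_m(\tau)\ge U-1$, then \eqref{eq:alpha} on $[\tau,t]$ gives $U/2-1\ll(t+1)e^{-U}$, and we are done.

Otherwise, both functions increase by at least $1$ on $[\tau,t]$. Then \eqref{eq:beta} gives $t+1\gg e^{\tau/2}$. Let $\tau'$ be the first point at which one of the functions reaches $U/4$. The other increases by at least $U/4-1$ on $[\tau',\tau]$, so \eqref{eq:alpha} gives $\tau+1\gg e^{U/4}$. Hence $t$ is doubly exponentially large in $U$, which is more than we need.
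\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:consec}]
Suppose that $n\le x$ and that $f(n+i)\ge T$ for $0\le i<k$. We may assume that $T$ is large. Since $\sigma(n+i)/(n+i)\ll\log_2x$, Lemma \ref{lem:upper}(iii) shows that $f_{n+i}(\log_3x)\ge T-C$ for all $i$, where $C$ is a constant. Put $U=T-C-k$. For $2\le j\le k$, let $t_j$ be the first point at which at least $j$ of the $k$ functions $f_{n+i}$ are at least $U+j$. Then
\[ t_2\le t_3\le\dots\le t_k\le\log_3x. \]

Let $j\ge3$. Just before $t_{j-1}$, at most $j-2$ of the functions have reached $U+j-1$. So at $t_{j-1}$, at most $j-2$ of them exceed $U+j-\frac23$. Therefore at least two of the functions increase by at least $\frac23$ on $[t_{j-1},t_j]$. By \eqref{eq:beta}, $t_{j-1}\ll\log(t_j+2)$. Applying this $k-2$ times, we get $t_2\ll\log_{k+1}x$.

Lemma \ref{lem:two} now yields $Ue^U\ll\log_{k+1}x$. Hence $U\le\log_{k+2}x-\log_{k+3}x+O(1)$, and the same bound holds for $T$.
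\end{proof}

\section{The longest runs: Proof of Theorem \ref{thm:runs}}
As in the work of Erd\H{o}s and Pollack on abundant numbers, we separate the members of a run into two kinds. A proportion $1-D(T)$ of them satisfy $h>T$ on account of small primes. Each of the others needs large primes, and we shall see that each of these costs one exponentiation.

The density $D(T)$ exists and is continuous in $T$, by \cite{LS07} and \cite[Theorem 1.4]{EP21}. To see that it is positive, let $n$ have no prime factor up to $y$. Then neither does $2^n-1$, so Lemma \ref{lem:upper}(iii) gives
\[ h(n)\le2f(n)\ll\frac{\sigma(n)}{n\log y}. \]
The mean value of $\sigma(n)/n$ over these $n$ is less than $2$, so $\sigma(n)/n\le3$ for a positive proportion of them. Taking $y$ large shows that $D(T)>0$.

Next we approximate $h$ by periodic functions. For an integer $y\ge3$, put
\[ h_y(n)=\sum_{\substack{p\le y\\ p\mid2^n-1}}\frac1p\quad\text{if }h=f,\qquad
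h_y(n)=\log\sum_{d\mid\gcd(2^n-1,\,y!^y)}\frac1d\quad\text{if }h=\log F. \]
Then $h_y$ has some period $Q=Q(y)$, and comparing Euler factors gives
\begin{equation}\label{eq:approx}
0\le h(n)-h_y(n)\le\frac1y+2\sum_{\substack{p>y\\ \ell(p)\mid n}}\frac1p.
\end{equation}
The last sum has mean value at most $\xi_y:=\sum_{p>y}1/(p\ell(p))$ over every interval $[1,N]$. By Romanov's theorem \cite{romanoff34} that $\sum_{d\text{ odd}}1/(d\ell(d))$ converges, $\xi_y\to0$ as $y\to\infty$.

Let $D_y(T)$ be the density of the $n$ with $h_y(n)\le T$. From \eqref{eq:approx}, Markov's inequality, and the continuity of $D$, we see that for every $T>0$,
\[ D_y(T)\ge D(T)\qquad\text{and}\qquad\lim_{y\to\infty}D_y(T)=D(T). \]

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:runs}]
Fix $\epsilon>0$, and fix $y$ with $D_y(T)\le D(T)+\epsilon$. Let $k$ be large, and let $i_1,\dots,i_K$ be the integers $i\in[1,k]$ with $h_y(i)\le T$. Then $K\le(D(T)+2\epsilon)k$.

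Put $C=C_0(2T+1)$. Fix $t_0$ with $Y(t_0)\ge Q$ and $e^{t_0}\ge2C$, and define $t_j=Ce^{t_{j-1}}$ for $j\ge1$. Choose a positive multiple $n$ of $Q$ such that, for $1\le j\le K$, every prime in $(Y(t_{j-1}),Y(t_j)]$ divides $n+i_j$. We can take $n\le Q\exp(2Y(t_K))$.

By Lemma \ref{lem:boost}, $h(n+i_j)\ge\frac12f(n+i_j)>T$. For the other $i\in[1,k]$, we have $h(n+i)\ge h_y(n+i)=h_y(i)>T$. So $n+1,\dots,n+k$ is a run of the required kind.

Since $2t_j\le\exp(2t_{j-1})$, we have $\log^*t_K\le K+O(1)$. Thus $\log^*(n+k)\le(D(T)+3\epsilon)k$ for large $k$. If $k$ is the largest integer less than $\log^*x/(D(T)+3\epsilon)$, then $n+k<x$. Letting $\epsilon\to0$, we get $R(x)\ge(1+o(1))\log^*x/D(T)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:runs}]
Fix $\epsilon\in(0,D(T)/5)$. Fix $\delta\in(0,T/7)$ with $D(T-7\delta)\ge D(T)-\epsilon$, and then fix $y$ with $1/y\le\delta$ and $\xi_y\le\epsilon\delta$. Suppose that $h(n+i)>T$ for $1\le i\le k$, where $n+k\le x$. We may assume that $k$, and hence $x$, is large in terms of the fixed quantities.

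By periodicity, at least $(D(T)-2\epsilon)k$ values of $i$ satisfy $h_y(n+i)\le T-7\delta$. For each of them, \eqref{eq:approx} shows that the primes $p>y$ contribute at least $3\delta$ to $f(n+i)$.

Put $t_1=\sqrt k$. Then
\[ \sum_{i\le k}\ \sum_{\substack{y<p\le Y(t_1)\\ \ell(p)\mid n+i}}\frac1p\le\sum_{y<p\le Y(t_1)}\frac1p\Big(\frac k{\ell(p)}+1\Big)\le k\xi_y+\sqrt k+O(1)\le2\epsilon\delta k. \]
So the inner sum exceeds $\delta$ for at most $2\epsilon k$ values of $i$. By Lemma \ref{lem:upper}(iii), the primes $p>x$ contribute less than $\delta$ to each $f(n+i)$. We are left with $K\ge(D(T)-4\epsilon)k$ values of $i$ for which the function
\[ G_i(t):=f_{n+i}(t)-f_{n+i}(t_1)\qquad(t\ge t_1) \]
reaches $\delta$ by the point $t=\log_2x$. The jumps of these functions are at most $1/Y(t_1)\le\delta/(2K)$.

For $2\le j\le K$, let $t_j$ be the first point at which at least $j$ of these $K$ functions are at least $j\delta/K$. Then $t_1\le t_2\le\dots\le t_K\le\log_2x$. Let $j\ge3$. At $t_{j-1}$, at most $j-2$ of the functions exceed $(j-\frac12)\delta/K$. So at least two of them increase by at least $\delta/(2K)$ on $[t_{j-1},t_j]$. By \eqref{eq:beta},
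\[ \frac\delta{2k}\ll(t_j+1)\,e^{-t_{j-1}/2}\log3k. \]
As $t_{j-1}\ge\sqrt k$ and $k$ is large, this implies that $t_j/6\ge\exp(t_{j-1}/6)$. Hence $\log^*x\ge\log^*t_K\ge K-2$. We conclude that $k\le(\log^*x+2)/(D(T)-4\epsilon)$, and we let $\epsilon\to0$.
\end{proof}

\section{Large values of $E(m)$: Proof of Theorem \ref{thm:E}}
We multiply together primes $p$ with $p-1$ smooth, and then apply the pigeonhole principle. This device goes back to Erd\H{o}s's work on Euler's function \cite{erdos35b}; compare \cite{pomerance86}. The primes are supplied by \cite[Theorem 1.1]{OApd}.

\begin{prop}\label{prop:PD}
Choose $p$ uniformly from the odd primes up to $X$, and let $P_1\ge P_2\ge\cdots$ be the prime factors of $p-1$, followed by $1$'s. For each fixed $u$, the vector $(\log P_i/\log(p-1))_{i\le u}$ converges in distribution, as $X\to\infty$, to the first $u$ coordinates of the Poisson--Dirichlet law with parameter $1$.
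\end{prop}

\noindent This limit law has a positive density on the region $x_1>\dots>x_u>0$, $x_1+\dots+x_u<1$.

\begin{proof}[Proof of Theorem \ref{thm:E}]
Fix an integer $u>1/\kappa$. Let $X$ be large, and put $y=X^{1/u}$ and $I=(y^{1-1/u},y]$. Constants may depend on $u$. By Proposition \ref{prop:PD}, there are $\gg X/\log X$ primes $p\le X$ for which the $u$ largest prime factors of $p-1$ all lie in $I$.

Discard those $p$ for which $w^2\mid p-1$, or $p$ splits completely in $K_{w,w}$, for some $w\in I$. By Proposition \ref{prop:cheb}, the number discarded is
\[ \ll\sum_{w\in I}\Big(\frac X{w^2}+X^{1-\kappa}\Big)=o\Big(\frac X{\log X}\Big). \]
Let $\G$ be the set of primes that remain. For $p\in\G$, let $W(p)$ be the product of the $u$ largest prime factors of $p-1$. These factors are distinct, and each divides $\ell(p)$. So $\ell(p)=W(p)c(p)$, where $c(p)$ is coprime to $W(p)$ and $c(p)\le X/y^{u-1}=y$.

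Let $k=\lfloor y^{1-2/u}\rfloor$. Choose $p_1,\dots,p_k\in\G$ in turn, keeping the numbers $W(p_i)$ pairwise coprime. At each step, the earlier choices exclude at most $ukX/y^{1-1/u}=o(X/\log X)$ primes. So for some constant $c_0>0$ we obtain at least $(c_0X/\log X)^k/k!$ distinct products $d=p_1\cdots p_k\le X^k$. For large $X$, their reciprocal sum is at least
\[ \Big(\frac{c_0}{k\log X}\Big)^k\ge y^{-k}. \]

For each such $d$, the order $\ell(d)$ is the least common multiple of $W(p_1)\cdots W(p_k)$ and the numbers $c(p_1),\dots,c(p_k)$. In particular, $\ell(d)\ge y^{(u-1)k}$. The product $W(p_1)\cdots W(p_k)$ consists of $uk$ distinct primes up to $y$. So the number of possible values of $\ell(d)$ is at most
\[ y^k\binom{\lfloor y\rfloor}{uk}\le y^k\Big(\frac{ey}{uk}\Big)^{uk}\le y^{3k}. \]
Hence some $m\ge y^{(u-1)k}$ has $E(m)\ge y^{-4k}\ge m^{-4/(u-1)}$. Take $u$ with $4/(u-1)<\epsilon$, and let $X\to\infty$.
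\end{proof}

\section{Concluding remarks}
The proof of Theorem \ref{thm:point} gives the sharper one-sided estimate
\[ f(n)\le M(n)+O(\log\log(M(n)+3)). \]
We do not know whether $f(n)-M(n)$ is bounded. The larger error in our lower bound comes from the primes $kw+1$ with $w\nmid n$, and $n$ could be chosen to omit exactly those $w$ for which such primes are unusually plentiful. For a similar reason, we have not been able to replace $O_k(1)$ in Theorem \ref{thm:consec} by a constant plus $o(1)$, as \cite{EP21} does for a single value of $f$.

Since $E(m)\le F(m)\ll\log\log m$, Theorem \ref{thm:E} shows that $\limsup\log E(m)/\log m=0$. It does not determine the maximal order of $E(m)$.

We have worked with the base $2$, for which the degrees \eqref{eq:degree} are multiplicative. For another base, or for a Lucas sequence, finitely many of the tests can be dependent, and $\Delta_n(y)$ should be defined as their joint density. With that change we expect analogues of Theorems \ref{thm:point}--\ref{thm:runs}, but we have not worked out the details.

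\end{document}
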